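# Polynomial and Super-Polynomial Growth of Maximal Intersections in Profinite Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A maximal intersection of a profinite group is an open subgroup that is an intersection of maximal subgroups. These are the only subgroups on which the Möbius function of the subgroup lattice can be nonzero. They are much harder to count than maximal subgroups, because the indices of the maximal subgroups involved need not be controlled by the index of their intersection.

In 1996, Mann asked: *for which groups is the number of maximal intersections of index $n$ bounded by a polynomial in $n$?* The answer was not known even for finitely generated prosolvable groups.

We answer the question for all profinite groups whose alternating composition factors have bounded degree. Such a group has polynomially many maximal intersections if and only if it is finitely generated and its composition factors of Lie type have bounded rank. In particular, the growth is polynomial in every finitely generated prosolvable group. On the other hand, subspace arrangements give super-polynomially many maximal intersections in a group that has only polynomially many maximal subgroups.

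## 1 Introduction

**Maximal subgroup growth.** Let $G$ be a profinite group, and let $m_n(G)$ be the number of its open maximal subgroups of index $n$. The group is **positively finitely generated (PFG)** if, for some $d$, a random $d$-tuple generates it with positive probability. Mann and Shalev proved that $G$ is PFG exactly when $m_n(G)$ is polynomially bounded [21]. Finitely generated prosolvable groups are PFG [19]. More generally, so is every finitely generated profinite group that does not have all finite groups as sections [4].

**Maximal intersections.** An open subgroup is a **maximal intersection** if it is an intersection of maximal subgroups. We write $c_n(G)$ for the number of maximal intersections of index $n$. The Möbius function $\mu(H,G)$ vanishes on all other subgroups. Thus $c_n(G)$ bounds the number of terms of index $n$ in Mann's probabilistic zeta function $\sum_H\mu(H,G)|G:H|^{-s}$ [20].

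**Challenges in counting maximal intersections.** Suppose that every maximal intersection $Y$ could be written as $M_1\cap\dots\cap M_j$ with $\prod_i|G:M_i|$ polynomial in $|G:Y|$. Then a polynomial bound on $m_n(G)$ would give one on $c_n(G)$. Lucchini obtained such expressions in prosolvable groups when $\mu(Y,G)\ne0$ [17]. De las Heras and Lucchini studied them for arbitrary maximal intersections, and recorded that the prosolvable case of the following question remained unknown [7].

> **Question** (Mann [19, Problem 4]). For which groups $G$ is $c_n(G)$ polynomially bounded?

Since $m_n(G)\le c_n(G)$, such a group must be PFG.

**Our contributions.**

1. We show that being PFG is not sufficient. Composition factors of Lie type of unbounded rank force super-polynomial growth whenever the alternating composition factors are bounded (Theorem 5). The PFG group $\prod_{e\ge3}\mathrm{SL}_e(2)$ is an example (Corollary 6).

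2. We show that if $\mathrm{Alt}(k)$ is not a section of $G$ and $m_n(G)\le n^\alpha$ for all $n$, then $c_n(G)\le n^{\alpha+c}$, where $c$ depends only on $k$ (Theorem 7). This settles the prosolvable problem of [7].

3. We deduce a complete answer to **Question** for groups whose alternating composition factors have bounded degree (Corollary 16). That hypothesis cannot be dropped (Remark 17), and we do not classify the groups that violate it.

The first result follows Kim, Kim and Lee [12] in looking to subspace arrangements for super-polynomial growth. They place a subspace arrangement along an antichain of a grid, so that its members can be intersected independently. This gives a persistence diagram of super-polynomial size. We place an arrangement along an antichain of subspaces of a classical geometry, and recover it from the intersection of the stabilizers. The second result shows that bounded rank leaves no room for such a construction. Its proof is group-theoretic and uses the classification of finite simple groups.

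**Other related works.** Mann conjectured that the zeta function of a PFG group converges absolutely in a half-plane [20]. Lucchini proved this for prosolvable groups [17] and reduced it to almost simple groups [18]. Colombo and Lucchini treated the alternating groups [6], and Di Gravina studied intersections of subspace stabilizers with the same aim [8]. Corollary 6 shows that the conjecture cannot be reached by counting all maximal intersections.

Our use of Bézout's theorem to bound chains of stabilizers follows Gill and Liebeck [9]. The non-extension argument in Lemma 13 is familiar from the theory of twisted wreath products [3].

**Organization.** Section 2 collects notation and quoted results. Section 3 proves the lower bound, and Section 4 proves the upper bound. Section 5 discusses what remains.

## 2 Preliminaries

**Conventions.** Sections and composition factors of a profinite group are those of its finite continuous quotients. The whole group counts as a maximal intersection. The number $c_n(G)$ is the supremum of the corresponding numbers for the finite quotients of $G$.

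Logarithms are to base 2. A finite group is generated by any subgroup of index $i$ together with at most $\log i$ further elements. In particular, a group of order $n$ has at most $n^{\log n}$ subgroups.

**Definition 1.** For $k\ge5$, let $\mathcal G_k$ be the class of finite groups with no section isomorphic to $\mathrm{Alt}(k)$.

This class is closed under sections and extensions. Throughout, **bounded** means bounded in terms of $k$. The letter $c$ denotes a positive constant that depends only on $k$ and may change from line to line. A nonabelian simple group in $\mathcal G_k$ has bounded order or is of Lie type of bounded rank. Conversely, simple groups of limited order or limited Lie rank all lie in a single class $\mathcal G_k$.

**Theorem 2** (Quoted results).

1. A primitive group in $\mathcal G_k$ of degree $n$ has order at most $n^c$ [2]. Hence an irreducible group in $\mathcal G_k$ on a finite vector space $V$ has order at most $|V|^c$, and a simple group in $\mathcal G_k$ acting nontrivially on $n$ points has order at most $n^c$.

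2. A permutation group of degree $t$ with no alternating composition factor of degree greater than $a\ge4$ has order at most $a^t$ [22].

3. For a nonabelian simple group $S$, we have $|\mathrm{Aut}\,S|\le|S|^2$, and every subgroup of $\mathrm{Out}\,S$ is generated by five elements [10].

4. A finite linear group of dimension $m$ and of order prime to the characteristic is generated by at most $3m/2$ elements [14].

5. Let $L$ be quasisimple with $S=L/Z(L)\in\mathcal G_k$. Let $U$ be a nontrivial absolutely irreducible $L$-module over a field of order $q$ and characteristic $p$.
   - If $S$ is not of Lie type in characteristic $p$, then $|S|\le(\dim U)^c$ [15].
   - If it is, and $|S|$ is large, then $L$ is a quotient of $\mathbf G^\sigma$ for a simply connected algebraic group $\mathbf G$ and a Frobenius map $\sigma$. Over $\overline{\mathbb F}_p$, the module $U$ is a tensor product of Frobenius twists of nontrivial restricted irreducible $\mathbf G$-modules, and $|S|\le q^{c\log\dim U}$ [13, §5.4].

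6. If $H\in\mathcal G_k$ acts faithfully and irreducibly on a finite vector space $V$, then $H^1(H,V)$ has bounded dimension over $\mathrm{End}_H(V)$.

7. Let $\mathbf G$ be an adjoint simple algebraic group over $\overline{\mathbb F}_p$, in its adjoint representation. There is a number $\delta$, depending only on the root system, such that every finite subgroup $K$ satisfies one of the following [16, Theorem 0.5 and §3].
   - $K$ lies in a proper subgroup of $\mathbf G$ cut out by polynomials of degree at most $\delta$ in the matrix entries.
   - $(\mathbf G^\sigma)'\le K\le\mathbf G^\sigma$ for a Frobenius map $\sigma$ such that $(\mathbf G^\sigma)'$ is simple.

   The first alternative fails for $K=(\mathbf G^\sigma)'$ once $|K|$ is large in terms of the root system.

For simple groups, item 6 is proved in [11] in cross characteristic and in [5, 23] in defining characteristic. The general case follows by a standard reduction [1], which we recall. Extend scalars to the algebraic closure, and take a minimal normal subgroup $A$ of $H$. Then $H^1(H,V)$ embeds in $H^1(A,V)^H$. By Clifford theory, the latter has dimension at most $\dim H^1(A,W)$, where $W$ is an irreducible constituent of $V|_A$. This vanishes if $A$ is abelian. Otherwise the Künneth formula reduces it to one simple factor of $A$.

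**Product actions.** Let $L_1$ be a subgroup of index $t$ in a finite group $L$, and let $\Gamma$ be an $L_1$-set. The **coinduced** $L$-set consists of the maps $f:L\to\Gamma$ with $f(ax)=af(x)$ for $a\in L_1$. The action is $(gf)(x)=f(xg)$.

A choice of coset representatives identifies this set with $\Gamma^t$. The group $L$ then acts through the product action of $X\wr T$, where $X$ is the group induced by $L_1$ on $\Gamma$, and $T$ is the group induced by $L$ on the cosets of $L_1$. The following is immediate from the definition.

**Lemma 3.** If $L=L_1Y$, then $f\mapsto f(1)$ is a bijection from the fixed points of $Y$ in $\Gamma^t$ to the fixed points of $Y\cap L_1$ in $\Gamma$.

**Minimal normal subgroups.** Suppose that $L$ has a unique minimal normal subgroup $N=S_1\times\dots\times S_t\cong S^t$, with $S$ nonabelian simple. We call $L$ **monolithic**. We put $L_1=N_L(S_1)$, let $\rho:L_1\to\mathrm{Aut}\,S$ be the action on $S_1=S$, and put $X=\rho(L_1)$. We write $T$ for the group induced by $L$ on the $t$ factors.

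By Scott's lemma [24], a subdirect subgroup of $S^t$ is a direct product of full diagonal subgroups, called **strips**. Their supports form its **partition**. A family of partitions is **connected** if its join has a single part.

**Lemma 4.** Let $N$ be a minimal normal subgroup of a finite group $G$, and let $M$ be a maximal subgroup with $1\ne M\cap N\ne N$. Then $C_G(N)\le M$.

*Proof.* Otherwise $G=MC_G(N)$, and this group normalizes $M\cap N$. ∎

## 3 Super-Polynomial Growth of Maximal Intersections

This section proves the following lower bound.

**Theorem 5** (Super-polynomial growth). Let $G$ be a profinite group whose alternating composition factors have bounded degree. If $G$ has composition factors of Lie type of arbitrarily large rank, then $c_n(G)$ is not polynomially bounded.

*Proof.* Let $S$ be a classical composition factor of $G$. Let its natural module $V$ have large dimension $e$ over a field of order $q$. Take a chief factor $S^t$ of a finite quotient of $G$, and factor out its centralizer. This gives a monolithic quotient $L$, for which we use the notation of Section 2.

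Put $m=\lfloor e/5\rfloor$ and $a=\lfloor m/2\rfloor$. Let $\Gamma$ be the set of totally singular subspaces of $V$ of dimension $a+1$, where every subspace counts as totally singular in the linear case. If $S$ is linear and $X$ contains a duality, let $\Gamma$ instead be the set of pairs $\Lambda<\Lambda'$ with $\dim\Lambda=\operatorname{codim}\Lambda'=a+1$. In either case $X$ is primitive on $\Gamma$, and $S$ is transitive with parabolic point stabilizers [13, §4.1].

**Claim 1.** The nonempty subsets of $\Gamma$ have at least $|S|^{e/700}$ distinct pointwise stabilizers in $S$.

*Proof.* Choose a totally singular subspace $W\oplus U$ with $\dim W=\dim U=m$, and a basis $u_1,\dots,u_m$ of $U$. To an arrangement $(A_1,\dots,A_m)$ of $a$-dimensional subspaces of $W$, attach the antichain
$$\Lambda_i=A_i\oplus\langle u_i\rangle,\qquad 1\le i\le m.$$
In the case of pairs, complete each $\Lambda_i$ by one fixed subspace $\Lambda'\supseteq W\oplus U$.

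The Levi subgroup $\mathrm{SL}(W\oplus U)$ provides, for each $x\in\mathrm{Hom}(U,W)$, an element $g_x\in S$ that acts on $W\oplus U$ by
$$w+u\longmapsto w+x(u)+u.$$
In the linear case we take $g_x$ to be trivial on a complement of $W\oplus U$, so that it fixes $\Lambda'$.

The element $g_x$ fixes $\Lambda_i$ if and only if $x(u_i)\in A_i$. These conditions are independent for different $i$. Hence, if $K$ is the pointwise stabilizer of the antichain, then
$$A_i=\{x(u_i):g_x\in K\}.$$
So $K$ determines the arrangement. For large $e$, there are at least $q^{ma(m-a)}\ge q^{e^3/700}$ arrangements, while $|S|\le q^{e^2}$. ◁

**Claim 2.** The group $L$ is primitive on the coinduced set $\Gamma^t$.

*Proof.* The socle $N=S^t$ is transitive on $\Gamma^t$. Let $M$ be a point stabilizer. Then $MN=L$, and $M\cap N$ is a product of $t$ parabolic subgroups. Moreover, $M_1=\rho(M\cap L_1)$ is a point stabilizer in $X$.

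Suppose that $M<M'\le L$. Then $M'\cap N>M\cap N$. The $t$ projections of $M'\cap N$ are conjugate under $M$, so the first one properly contains $M_1\cap S$. It is normalized by the maximal subgroup $M_1$ of $X$, and therefore equals $S$. Thus $M'\cap N$ is subdirect. It also meets every factor nontrivially, so it equals $N$. Hence $M'=L$. ◁

For nonempty subsets $\Sigma_1,\dots,\Sigma_t$ of $\Gamma$, consider the pointwise stabilizer in $L$ of $\Sigma_1\times\dots\times\Sigma_t$. It is a maximal intersection by Claim 2. It meets $N$ in the product of the pointwise stabilizers of the $\Sigma_i$ in $S$. By Claim 1, the group $L$ therefore has at least $|S|^{te/700}$ maximal intersections.

By Theorem 2(2) and (3), we have $|L|\le|S|^{3t}$ for large $e$. A bound $c_n(G)\le n^\beta$ would thus give $e/700\le3(\beta+1)$. This fails for large $e$. ∎

**Corollary 6.** The group $G=\prod_{e\ge3}\mathrm{SL}_e(2)$ is PFG. There is an $\varepsilon>0$ such that $c_n(G)\ge n^{\varepsilon\sqrt{\log n}}$ for infinitely many $n$.

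*Proof.* The factors are pairwise nonisomorphic simple groups, so each open maximal subgroup of $G$ comes from a single factor. At most $n$ factors have a proper subgroup of index $n$. Simple groups have uniformly polynomial maximal subgroup growth [21], so $G$ is PFG.

By the proof of Claim 1, the group $\mathrm{SL}_e(2)$ has at least $2^{e^3/700}$ maximal intersections for large $e$. Hence some index $n\le2^{e^2}$ occurs at least $2^{e^3/700-e^2}$ times. Each $c_n(G)$ is finite, so infinitely many values of $n$ arise in this way. ∎

## 4 Polynomial Growth in the Absence of Large Alternating Sections

We now prove the matching upper bound.

**Theorem 7** (Polynomial growth). Let $G$ be a profinite group with no section $\mathrm{Alt}(k)$. If $m_n(G)\le n^\alpha$ for all $n$, then $c_n(G)\le n^{\alpha+c}$ for all $n$.

Most of the work concerns a single primitive group.

**Proposition 8.** Let $P\in\mathcal G_k$ be primitive of degree $n$, and let $N$ be a minimal normal subgroup. The maximal subgroups of $P$ that do not contain $N$ have at most $n^c$ distinct intersections.

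We first deduce the theorem from the proposition. We then develop three counting lemmas, and prove the proposition for abelian and for nonabelian $N$.

### 4.1 Reduction to Primitive Groups

*Proof of Theorem 7.* We may assume that $G$ is finite. Fix a chief series $G=N_0>\dots>N_l=1$. A maximal subgroup has **level** $i$ if it contains $N_{i+1}$ but not $N_i$.

Let $Y$ be a maximal intersection. Let $Y_i$ be the intersection of its maximal overgroups of level less than $i$. Thus $Y_0=G$ and $Y_l=Y$.

Suppose that $Y$ has a maximal overgroup of level $i$. Work modulo $N_{i+1}$, and put $N=N_i$. If some of these overgroups complement $N$, let $M_i$ be such a complement with inclusion-minimal core. Otherwise let $M_i$ be any of them. Write $M=M_i$, and let $R$ be its core.

**Claim 1.** Every maximal overgroup $M'$ of $Y$ of level $i$ contains $R$ or contains $Y_i\cap M$.

*Proof.* Since $R\cap N=1$, we have $R\le C_G(N)$. If $M'\cap N\ne1$, then $R\le M'$ by Lemma 4. So assume that $M'$ complements $N$, in which case $M$ does too. Let $R'$ be the core of $M'$.

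If $R'\le M$, then $R'\le R$, and minimality gives $R=R'\le M'$.

Otherwise $MR'=G$. Then $M$ is primitive on the cosets of $M'$, so $M\cap M'$ is maximal in $M\cong G/N$. Hence $M''=(M\cap M')N$ is a maximal overgroup of $Y$ of level less than $i$. Therefore $Y_i\cap M\le M''\cap M=M\cap M'$. ◁

It follows that $Y_{i+1}=Y_i\cap J_i$, where $J_i$ is an intersection of maximal subgroups that contain $R$ but not $N$. Apply Proposition 8 to $G/R$. Given $M_i$, there are at most $|G:M_i|^c$ possibilities for $J_i$.

The subgroup $Y$ is determined by the pairs $(M_i,J_i)$ at the levels that occur. Moreover,
$$|G:Y|=\prod_i|N_i:(Y\cap N_i)N_{i+1}|\ \ge\prod_{i\text{ occurs}}|N_i:M_i\cap N_i|=\prod_{i\text{ occurs}}|G:M_i|.$$
Taking $s=\alpha+c+2$, we obtain
$$\sum_Y|G:Y|^{-s}\le\prod_{M\text{ maximal}}\bigl(1+|G:M|^{c-s}\bigr)\le\exp\Bigl(\sum_{n\ge2}n^{-2}\Bigr)<2.$$
The theorem follows after enlarging $c$. ∎

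### 4.2 Three Counting Lemmas

**Lemma 9** (Product actions). Let $T\in\mathcal G_k$ be transitive of degree $t$, and let a group $G$ act on $\Gamma^t$ through $X\wr T$. Let $\mathcal F$ be a set of subgroups of $X$. Consider the subsets $\Sigma\subseteq\Gamma^t$ such that, for every $i$, the pointwise stabilizer in $X$ of the $i$-th coordinates of $\Sigma$ lies in $\mathcal F$. These subsets have at most $(c|X||\mathcal F|)^t$ distinct pointwise stabilizers in $G$.

*Proof.* Let $\pi(T)$ be the number of partitions that occur as the orbit partition of a subgroup of $T$. We first show that $\pi(T)\le c^t$.

For $t>1$, take a system of minimal blocks, of size $b\ge2$. Then $T\le Q\wr T'$, where $Q\in\mathcal G_k$ is primitive of degree $b$ and $T'\in\mathcal G_k$ is transitive of degree $t/b$. The orbits of a subgroup $K\le T$ are determined by the following data:

- the orbits of $K$ on the blocks;
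- for the first block in each orbit, the subgroup of $Q$ induced by its stabilizer in $K$;
- for every other block, an element of $Q$ describing how some element of $K$ maps the first block of its orbit onto it.

By Theorem 2(1), we have $|Q|^{\log|Q|}\le c_0^b$ for a bounded $c_0$. Hence $\pi(T)\le c_0^t\pi(T')$, and induction gives $\pi(T)\le c_0^{2t}$.

Now let $Y$ be the pointwise stabilizer of $\Sigma$. Write $\Sigma(i)$ for the tuple $(f(i))_{f\in\Sigma}$, and $U_i\in\mathcal F$ for its stabilizer in $X$. For each $i$, let $i_0$ be the first point of its $Y$-orbit, and choose $x_i\in X$ with $x_i\Sigma(i_0)=\Sigma(i)$.

An element $g$ with components $g_i\in X$ and permutation $\bar g\in T$ lies in $Y$ exactly when $\bar g$ preserves every $Y$-orbit and
$$g_i\in x_{\bar gi}\,U_{i_0}\,x_i^{-1}\qquad\text{for all }i.$$
So $Y$ is determined by its orbit partition, the subgroups $U_{i_0}$ and the elements $x_i$. ∎

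Let $E$ be a finite subgroup of $\mathrm{GL}_m(\overline{\mathbb F}_p)$. A subgroup of $E$ is **$\delta$-closed** if it is the common zero set in $E$ of some polynomials of degree at most $\delta$ in the matrix entries. Intersections of $\delta$-closed subgroups are $\delta$-closed.

**Lemma 10** (Closed subgroups). The group $E$ has at most $|E|^\ell$ subgroups that are $\delta$-closed, where $\ell=(m^2+1)(1+m^2\log\delta)$.

*Proof.* For $K\le E$, let $I_K$ be the space of polynomials of degree at most $\delta$ that vanish on $K$. Let $K^\#$ be its zero set in $\mathrm{GL}_m$.

The space $I_K$ is invariant under left translation by $K$. It follows that $g\in K^\#$ if and only if right translation by $g$ preserves $I_K$. So $K^\#$ is an algebraic group. By Bézout's theorem, it has at most $\delta^{m^2}$ components. In a strictly increasing chain of such groups, each step either raises the dimension or at least doubles the number of components. Such a chain therefore has at most $\ell$ terms.

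Let $K$ be $\delta$-closed. Choose elements $g_1,g_2,\dots$ of $K$ with $g_{j+1}\notin\langle g_1,\dots,g_j\rangle^\#$, for as long as possible. The process stops at some $j\le\ell$, and then $K=E\cap\langle g_1,\dots,g_j\rangle^\#$. ∎

**Lemma 11** (Almost simple groups). Let $S\in\mathcal G_k$ be nonabelian simple, and let $S\le X\le\mathrm{Aut}\,S$. Consider the subgroups of $S$ of the following two kinds:

- $M\cap S$, where $M$ is maximal in $X$ and does not contain $S$;
- $C_S(\gamma)$, where $\gamma\in\mathrm{Aut}\,S$.

There are at most $|S|^c$ subgroups $J\le X$ for which $J\cap S$ is an intersection of subgroups of these kinds.

*Proof.* By Theorem 2(3), it suffices to count the groups $J\cap S$. We may assume that $|S|$ is large. Then $S=(\mathbf G^{\sigma_0})'$, with $\mathbf G$ adjoint of bounded rank.

We claim that each $K=M\cap S$ is either $c$-closed in $S$ or of the second kind. The maximality of $M$ shows that no $M$-invariant subgroup lies strictly between $K$ and $S$. Apply Theorem 2(7) to $K$.

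**Case 1** ($K$ lies in a proper $\delta$-closed subgroup $K_1$ of $S$). Inner-diagonal and field automorphisms preserve the property of being $\delta$-closed. Modulo these, $\mathrm{Aut}\,S$ is represented by at most six morphisms of bounded degree. So all the images of $K_1$ under $M$ are $c$-closed. Their intersection is $M$-invariant and contains $K$, so it equals $K$.

**Case 2** ($(\mathbf G^\sigma)'\le K\le\mathbf G^\sigma$). The map $\sigma_0$ fixes $(\mathbf G^\sigma)'$ pointwise, so it is a power of $\sigma$ [10, §2.5]. Hence $\sigma$ induces an automorphism $\gamma$ of $S$, and
$$K\le C_S(\gamma)\le N_S\bigl((\mathbf G^\sigma)'\bigr)<S.$$
The normalizer is $M$-invariant, because $(\mathbf G^\sigma)'$ is the socle of $K$. So $K=C_S(\gamma)$, which proves the claim.

Finally, let $A\le\mathrm{Aut}\,S$. The centralizer in $S$ of the inner-diagonal elements of $A$ is 1-closed, and five further elements generate $A$. Thus $J\cap S$ is the intersection of a $c$-closed subgroup with the centralizers of five automorphisms. Lemma 10 completes the count. ∎

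### 4.3 Primitive Groups with Abelian Socle

**Lemma 12.** Let $H\in\mathcal G_k$ act faithfully and irreducibly on a finite $\mathbb F_p$-space $V$. The subsets of $V$ have at most $|V|^c$ distinct pointwise stabilizers in $H$.

*Proof.* Take a system of imprimitivity $V=V_1\oplus\dots\oplus V_t$ with $V_1$ as small as possible. Then $H$ acts on $V\cong V_1^t$ through $X\wr T$, where $X$ is a primitive linear group on $V_1$. By Lemma 9 and Theorem 2(1), we may therefore assume that $H$ is a primitive linear group.

Let $\mathbb F$ be maximal among the subfields of $\mathrm{End}(V)$ normalized by $H$. Put
$$q=|\mathbb F|,\qquad D=\dim_{\mathbb F}V,\qquad\lambda=\log(2D),\qquad H_0=C_H(\mathbb F).$$
The quotient $H/H_0$ is cyclic of order at most $\log q$.

Let $A\le H_0$ be normal in $H$. The $\mathbb F$-algebra spanned by $A$ is semisimple by irreducibility, and simple by primitivity. Its centre is $\mathbb F$, by the choice of $\mathbb F$. So $V$ is a sum of copies of one absolutely irreducible $\mathbb FA$-module. In particular, if $A$ is abelian, then it lies in the group $Z$ of scalars of $H_0$.

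Let $L_1,\dots,L_u$ be the components of $H_0$. An irreducible constituent for their product is a tensor product of absolutely irreducible $\mathbb FL_i$-modules $U_i$. Hence $\prod_i\dim U_i\le D$ and $u\le\lambda$. Let $E$ be the product of those components to which the second case of Theorem 2(5) applies. This subgroup is normal in $H$.

**Claim 1.** We have $|H|\le q^{c\lambda^2}$, and every subgroup of $H/E$ is generated by $c\lambda^2$ elements.

*Proof.* Let $R$ be the Fitting subgroup of $H_0$. Its characteristic abelian subgroups are scalar, so $R$ has class at most two and centre $Z$. Representatives of distinct cosets of $Z$ in $R$ are eigenvectors for conjugation by $R$, with distinct characters. They are linearly independent, so $|R:Z|\le D^2$.

An automorphism of $R$ that is trivial on $Z$ is determined by the images of at most $2\lambda$ elements. Each image has at most $D^4$ possibilities. Indeed, there are at most $D^2$ cosets of $Z$ to choose from, and the image has a prescribed $j$-th power in the cyclic group $Z$ for some $j\le D^2$. Hence $|H_0:C_{H_0}(R)|\le2^{c\lambda^2}$.

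The centralizer in $H_0$ of $RL_1\cdots L_u$ is $Z$. So $H_0/Z$ embeds in the direct product of $H_0/C_{H_0}(R)$ and $\mathrm{Aut}(L_1\cdots L_u)$. The second factor is an extension of $\prod_i\mathrm{Aut}\,L_i$ by a permutation group of degree $u$.

By Theorem 2(5), the components outside $E$ contribute order at most $D^c$, and those inside $E$ contribute order at most $q^{c\lambda}$. This bounds $|H|$. Modulo $E$, each component inside $E$ contributes only outer automorphisms, which need at most five generators in any subgroup. Since $Z$ and $H/H_0$ are cyclic, the second assertion follows. ◁

**Claim 2.** The subsets of $V$ have at most $q^{c\lambda^6}$ distinct pointwise stabilizers in $E$.

*Proof.* Let $\widetilde E$ be the product of the groups $\mathbf G^\sigma$ that cover the components of $E$. Then $|\widetilde E|\le q^{c\lambda}$. Over $\overline{\mathbb F}_p$, the irreducible constituent of $V|_E$ is a tensor product of at most $\lambda$ twisted restricted modules.

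Consider one of these modules, with highest weight $\sum_ja_j\omega_j$ before twisting. Since the weight is restricted, its root strings show that $a_j<D$. The module is a subquotient of a tensor product of $\sum_ja_j\le cD$ fundamental irreducible modules, all with the same twist. These fundamental modules have bounded dimension.

Take the direct sum of these twisted fundamental modules, once for each tensor factor. This gives a homomorphism $\iota:\widetilde E\to\mathrm{GL}_m(\overline{\mathbb F}_p)$ with $m\le c\lambda$. The matrix coefficients of $V$ are polynomials of degree at most $\delta=c\lambda D$ in the entries of $\iota$. So pointwise stabilizers in $E$ correspond to $\delta$-closed subgroups of $\iota(\widetilde E)$. Lemma 10 applies with $\ell\le c\lambda^5$. ◁

By Claim 1, a pointwise stabilizer in $H$ is generated by its intersection with $E$ and $c\lambda^2$ further elements. So there are at most $q^{c\lambda^6}\le q^{c'D}=|V|^{c'}$ of them, with $c'$ bounded. ∎

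*Proof of Proposition 8 when $N$ is abelian.* Here $P=V\rtimes H$, with $V=N$ of order $n$. The maximal subgroups in question are the complements of $V$. They correspond to the cocycles in $Z^1(H,V)$, and by Theorem 2(6) there are at most $|V|^c$ of them.

Fix one complement in a given family, and call it $H$. The intersection of the family is the common zero set in $H$ of an $\mathrm{End}_H(V)$-subspace of $Z^1(H,V)$. The coboundaries in this subspace define a pointwise stabilizer in $H$, and these are counted by Lemma 12. By Theorem 2(6), boundedly many further cocycles span the subspace. ∎

### 4.4 Primitive Groups with Nonabelian Socle

Let $L\in\mathcal G_k$ be monolithic, and let $M$ be a maximal subgroup that does not contain $N=S^t$. Then $M$ is transitive on the factors, and $M_1=\rho(M\cap L_1)$ supplements $S$ in $X$. If $M_1=X$, then $\rho(M\cap N)$ is normal in $X$. So there are three types.

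- **Type I:** $M_1\ne X$.
- **Type II:** $M_1=X$ and $M\cap N=1$.
- **Type III:** $M\cap N$ is a proper subdirect subgroup of $N$.

**Lemma 13.** The maximal subgroups of Types I and II have at most $|S|^{ct}$ distinct intersections.

*Proof.* Put $Q=L/N$ and $Q_1=L_1/N$. A subgroup $M$ of Type II defines a surjection
$$\alpha_M:Q_1\cong M\cap L_1\xrightarrow{\ \rho\ }X.$$

**Claim 1.** The maps $\alpha_M$ have boundedly many distinct kernels.

*Proof.* Write $\alpha=\alpha_M$, and identify $Q$ with $M$. We first show:

$(\ast)$ If $R\le Q$ is normalized by $Q_1$ and $\alpha(R\cap Q_1)=1$, then $R\le Q_1$.

The hypothesis says that $N_R(S_1)$ centralizes $S_1$. So the $R$-conjugates of $S_1$ carry a strip that is normalized by $RQ_1$. If $R\not\le Q_1$, then the $M$-conjugates of this strip generate a proper nontrivial $M$-invariant subgroup of $N$. This contradicts the maximality of $M$.

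Fix a minimal normal subgroup $A$ of $Q$. If $A\le Q_1$, then $\alpha(A)$ is $1$ or $S$. In that case the copy of $A$ in $M$ induces inner automorphisms on every $S_i$, so it lies in $N$. This is impossible, and therefore $A\not\le Q_1$. By $(\ast)$, the normal subgroup $\alpha(A\cap Q_1)$ of $X$ contains $S$. In particular, $A$ is nonabelian.

Fix a simple factor $A_1$ of $A$ that is not contained in $Q_1$. Let $A_1,\dots,A_w$ be its $Q_1$-conjugates, and put $U=(A_1\cdots A_w)\cap Q_1$. None of these choices depends on $M$. By $(\ast)$, we have $\alpha(U)\ge S$.

Let $U_i$ be the kernel of the projection $U\to A_i$. The groups $\alpha(U_i)$ are conjugate and are normalized by $S$. So they are all trivial or all contain $S$. In the second case, taking iterated commutators gives $\alpha(\bigcap_iU_i)\ge S$, although $\bigcap_iU_i=1$. Hence $\alpha(U_1)=1$.

Since $C_X(\alpha(U))=1$, the kernel of $\alpha$ is determined by its intersection with $U$. So $\kappa$ distinct kernels give $\kappa$ distinct normal subgroups of $U/U_1\le A_1$, each with almost simple quotient of socle $S$. It follows that $S^\kappa$ is a section of $A_1$.

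The simple group $A_1\in\mathcal G_k$ is linear of bounded dimension in some characteristic $p$. Choose a prime $r\ne p$ dividing $|S|$. Some $r$-subgroup of $A_1$ needs at least $\kappa$ generators, so Theorem 2(4) bounds $\kappa$. ◁

Choose one map $\alpha_j$ for each kernel, and regard it as a map on $L_1$. Let $\Gamma_j$ be the set $\mathrm{Aut}\,S$, with $L_1$ acting by
$$g\cdot x=\rho(g)\,x\,\alpha_j(g)^{-1}.$$
Let $\Gamma_0$ be the disjoint union of the coset spaces of the maximal subgroups of $X$ that do not contain $S$. Put $\Gamma=\Gamma_0\sqcup\bigsqcup_j\Gamma_j$. The subgroup $N$ fixes no point of $\Gamma$, and hence no point of $\Gamma^t$.

If $M$ has Type I, then $M\cap L_1$ fixes a point of $\Gamma_0$. If $M$ has Type II, then $\alpha_M=\gamma\alpha_j\gamma^{-1}$ for some $j$ and some $\gamma\in\mathrm{Aut}\,S$, and $M\cap L_1$ fixes $\gamma\in\Gamma_j$. By Lemma 3 and maximality, $M$ is in both cases the stabilizer of a point of $\Gamma^t$.

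By Claim 1, the group induced by $L_1$ on $\Gamma$ has order at most $|S|^c$. It also has at most $|S|^c$ pointwise stabilizers. For subsets of $\Gamma_0$, this is Lemma 11. The stabilizer of a nonempty subset $\Sigma\subseteq\Gamma_j$ is determined by one point $x_0\in\Sigma$ and the centralizer $C_X(x_0^{-1}\Sigma)$, so Lemma 11 applies again. Lemma 9 now gives the result. ∎

Subgroups of Type III may use many different partitions. The next two lemmas control a connected family of them.

**Lemma 14.** Let $T\in\mathcal G_k$ be transitive of degree $b$. Suppose that there is a connected family of $T$-invariant partitions such that the stabilizer of each part acts primitively on that part. Then $\log|T|\le c(\log b)^4$.

*Proof.* We use induction on $b$. Let $A$ be a minimal normal subgroup of $T$, with orbits of size $w\ge2$. Let $K$ be the kernel of the action of $T$ on these orbits.

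By primitivity, each part either lies in one $A$-orbit or meets every $A$-orbit in at most one point. The partitions of the second kind induce a connected family on the set of $A$-orbits, and this family satisfies the hypothesis for $T/K$. It therefore suffices to prove that $\log|K|\le c(\log w)^4$.

Suppose that $g\in K$ fixes an orbit $O$ pointwise. Then $g$ fixes pointwise every part of the second kind that meets $O$. The $A$-translates of such a part all meet $O$, and they cover every orbit that the part meets. By connectedness, $g=1$. Thus $K$ is faithful on $O$.

If $A$ is abelian, then $|A|=w$. Otherwise, add simple factors of $A$ one at a time, each time enlarging the orbits. This shows that at most $\log w$ factors generate a subgroup that is transitive on $O$. Each factor has order at most $w^c$. The remaining factors centralize a transitive group, so their product has order at most $w$. In both cases $\log|A|\le c(\log w)^2$.

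Finally, $|K|\le|C_K(A)|\,|\mathrm{Aut}\,A|\le w\,|A|^{\log|A|}$. ∎

Let $T$ be a permutation group. Call a $T$-invariant partition **admissible** if $T$ is transitive on its parts and it is the finest $T$-invariant partition that joins some pair of distinct points.

**Lemma 15.** Let $S\in\mathcal G_k$ be nonabelian simple, and let $S^b\le X\le\mathrm{Aut}\,S\wr\mathrm{Sym}(b)$. Suppose that the image $T$ of $X$ in $\mathrm{Sym}(b)$ satisfies $\log|T|\le c(\log2b)^4$. Consider the families $(D_j)$ of subdirect subgroups of $S^b$ whose partitions are admissible and form a connected family. The group $U=\bigcap_jN_X(D_j)$ then has at most $|S|^{cb}$ possibilities.

*Proof.* Put $\ell=\lceil\log|T|\rceil$, so that $\ell^2\le cb$. We specify $U$ in four steps. Any auxiliary choice is made by a fixed rule from the data already specified.

**Step 1 (the permutations).** The image $\bar U\le T$ has at most $2^{\ell^2}$ possibilities.

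Passing from a join of admissible partitions to a strictly coarser one at least halves the number of parts. So at most $\log b$ of the given partitions already form a connected family. Specify these, in at most $b^{2\log b}$ ways. Let $\mathcal P$ be one of them with the largest part size $\beta$.

**Step 2 (the kernel).** Let $U_0=U\cap(\mathrm{Aut}\,S)^b$. An element $(x_a)$ of $(\mathrm{Aut}\,S)^b$ normalizes $D_j$ if and only if $x_{a'}=\gamma x_a\gamma^{-1}$ whenever $a$ and $a'$ lie in one strip of $D_j$. Here $\gamma\in\mathrm{Aut}\,S$ is the identification of the two coordinates given by that strip.

By connectedness, the first projection maps $U_0$ isomorphically onto a subgroup $A\le\mathrm{Aut}\,S$. Each other coordinate is obtained from the first by conjugation by a fixed automorphism. Since $S^b\le X$, the group $A\cap S$ is the centralizer in $S$ of a set of automorphisms, namely the products of the identifications along closed paths. By Lemma 11, there are at most $|S|^c$ possibilities for $A$.

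**Step 3 (the abstract group).** We specify the extension $1\to A\to U\to\bar U\to1$ up to equivalence. By Step 2, each element of $U$ acts on $A$ as conjugation by an element of $\mathrm{Aut}\,S$. So the outer action of $\bar U$ has at most $|\mathrm{Aut}\,S|^\ell$ possibilities.

For a given outer action, there are at most $|H^2(\bar U,Z(A))|$ extensions. Every Sylow subgroup of $\bar U$ has a presentation with at most $\ell^2$ relators. Restriction to Sylow subgroups therefore gives $|H^2(\bar U,Z(A))|\le|Z(A)|^{\ell^2}$.

**Step 4 (the embedding).** We now know the abstract group $U$ and its action on the $b$ points. Its embedding in the wreath product is given by components $g_a\in\mathrm{Aut}\,S$ that satisfy $(gh)_a=g_{\bar ha}h_a$.

These components are determined by the homomorphisms $\varphi_a:U_a\to\mathrm{Aut}\,S$, $g\mapsto g_a$, on the point stabilizers, together with at most $b$ further values. Namely, for each point we record one component of a fixed element that carries the first point of its orbit to it.

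For a part $B$ of $\mathcal P$, the stabilizer $U_B$ acts on the corresponding strip. This gives a homomorphism $\varphi_B:U_B\to\mathrm{Aut}\,S$. For $a\in B$, the map $\varphi_a$ is conjugate to the restriction of $\varphi_B$. So the maps $\varphi_B$ and $b$ further automorphisms determine all the maps $\varphi_a$.

For the part containing the first point, we may take $\varphi_B$ to be the inclusion on $A$. It is then determined by at most $\ell$ further values.

Visit the other parts of $\mathcal P$ along a spanning tree. Each new part $B'$ is joined to a visited part $B$ by points $a'\in B'$ and $a\in B$ that lie in a common part of one of the partitions chosen in Step 1. On $U_a\cap U_{a'}$, the maps $\varphi_B$ and $\varphi_{B'}$ are conjugate by an element of $\mathrm{Aut}\,S$. Moreover,
$$|U_{B'}:U_a\cap U_{a'}|=|U_{B'}:U_{a'}|\,|U_{a'}:U_a\cap U_{a'}|\le\beta^2.$$
So $\varphi_{B'}$ is determined by $\varphi_B$ and at most $1+2\log\beta$ automorphisms.

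Step 4 uses at most $2b+\ell+(b/\beta)(1+2\log\beta)\le cb$ elements of $\mathrm{Aut}\,S$ in total. Multiplying the counts of the four steps proves the lemma. ∎

*Proof of Proposition 8 when $N$ is nonabelian.* Write $N=S^t$. The centralizer $C_P(N)$ is either trivial or a second minimal normal subgroup $N'\cong N$. The quotient $L=P/C_P(N)$ is monolithic.

The maximal subgroups in question that contain $C_P(N)$ have Type I, II or III in $L$. Say that the others have Type IV. It suffices to bound the number of intersections by $|S|^{ct}$ separately for Types I and II together, for Type III, and for Type IV. Indeed, these bounds multiply, and $|S|^t\le|P|\le n^c$. Lemma 13 handles Types I and II.

A subgroup $M$ of Type III is the normalizer of $D=M\cap N$. The partition of $D$ is $L$-invariant, and the stabilizer of each part is primitive on that part. Otherwise, projecting $D$ to the parts of a finer nontrivial invariant partition would give an $M$-invariant subgroup strictly between $D$ and $N$.

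A subgroup $M$ of Type IV complements both $N$ and $N'$, by Lemma 4. It is the normalizer of $D=M\cap NN'$, which is the graph of an isomorphism $N\to N'$. The partition of $D$ is a $P$-invariant perfect matching between the factors of $N$ and those of $N'$.

Take a family of subgroups of Type III, or a family of Type IV. Let $\tau$ be the number of simple factors involved, so that $\tau=t$ or $\tau=2t$. The group ($L$ or $P$, respectively) permutes the parts of the join of the partitions transitively. So this join has at most $2^\tau$ possibilities. Fix it, and let $B$ be one of its parts, of size $b$.

Let $X_B$ be the group induced on $S^B$ by the stabilizer of $B$, and let $T_B$ be its image in $\mathrm{Sym}(B)$. The partitions restrict to a connected family of admissible partitions for $T_B$.

For Type III, Lemma 14 bounds $|T_B|$. For Type IV, matched points have equal stabilizers, so $T_B$ is semiregular and $|T_B|\le b$. In both cases Lemma 15 applies to $X_B$, and $|X_B|\le|S|^{cb}$.

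Each $D$ in the family is the product of its projections to the parts of the join. So its normalizer is a point stabilizer in the product action on $\Gamma^{\tau/b}$, where $\Gamma$ is the set of subgroups of $S^B$. Apply Lemma 9, taking for $\mathcal F$ the set of groups counted in Lemma 15. There are at most $(c|S|^{cb})^{\tau/b}\le|S|^{c'\tau}$ intersections, with $c'$ bounded. ∎

Combining Theorems 5 and 7 gives the classification.

**Corollary 16.** Let $G$ be a profinite group whose alternating composition factors have bounded degree. The following are equivalent.

1. The sequence $c_n(G)$ is polynomially bounded.
2. The group $G$ is finitely generated, and its composition factors of Lie type have bounded rank.
3. The group $G$ is finitely generated, and some finite group is not a section of $G$.

In particular, $c_n(G)$ is polynomially bounded for every finitely generated prosolvable group.

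*Proof.* Assume (1). Then $m_n(G)$ is polynomially bounded, so $G$ is PFG [21], and hence finitely generated. Theorem 5 gives (2).

Under (2), all composition factors of $G$ lie in one class $\mathcal G_k$. So do all its finite quotients, which gives (3).

Under (3), some $\mathrm{Alt}(k)$ is not a section of $G$. By [4] and [21], the sequence $m_n(G)$ is polynomially bounded. Theorem 7 gives (1). ∎

## 5 Conclusion

Among groups with bounded alternating composition factors, the only obstruction to polynomially many maximal intersections, beyond finite generation, is the presence of subspace arrangements of unbounded dimension. Large alternating composition factors behave differently.

**Remark 17.** Let $G=\prod_p\mathrm{Alt}(p)$, where $p$ ranges over the primes $p\ge5$. This group has every finite group as a section, yet $c_n(G)$ is polynomially bounded.

To see this, note that its maximal intersections are products of maximal intersections of the factors. It suffices to find $s$ such that, for all large $p$, the sum of $|\mathrm{Alt}(p):Y|^{-s}$ over the proper maximal intersections $Y$ is at most $p^{-2}$.

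A transitive maximal subgroup of $\mathrm{Alt}(p)$ is primitive, and for large $p$ it has order at most $p^{1+\log p}$ [22]. There are $(p!)^{O(1)}$ maximal subgroups [21]. So $(p!)^{O(1)}$ subgroups lie in transitive maximal subgroups, and each has index at least $(p!)^{1/2}$.

Every other $Y$ is the even part of a Young subgroup. Suppose that its shape has multinomial coefficient $\nu$ and largest part $p-e$. At most $\nu$ subgroups have this shape, and each has index at least $\nu/2$. Also $\nu\ge\max(p,2^e)$, and at most $2^e$ shapes have a given value of $e$. Hence any sufficiently large $s$ works.

Mann's question thus remains open for groups with alternating composition factors of unbounded degree. A natural first case is to decide whether $\mathrm{Alt}(m)$ has $(m!)^{O(1)}$ maximal intersections when $m$ is composite. It would also be interesting to find the best constant $c$ in Theorem 7 for prosolvable groups.

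## References

1. M. Aschbacher and R. Guralnick. Some applications of the first cohomology group. *J. Algebra* 90 (1984).
2. L. Babai, P. J. Cameron and P. P. Pálfy. On the orders of primitive groups with restricted nonabelian composition factors. *J. Algebra* 79 (1982).
3. R. W. Baddeley. Primitive permutation groups with a regular non-abelian normal subgroup. *Proc. London Math. Soc.* 67 (1993).
4. A. V. Borovik, L. Pyber and A. Shalev. Maximal subgroups in finite and profinite groups. *Trans. Amer. Math. Soc.* 348 (1996).
5. E. Cline, B. Parshall and L. Scott. Reduced standard modules and cohomology. *Trans. Amer. Math. Soc.* 361 (2009).
6. V. Colombo and A. Lucchini. On subgroups with non-zero Möbius numbers in the alternating and symmetric groups. *J. Algebra* 324 (2010).
7. I. de las Heras and A. Lucchini. Intersection of maximal subgroups in prosolvable groups. arXiv:1703.03276.
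8. L. Di Gravina. A closure operator on the subgroup lattice of GL(n,q) and PGL(n,q) in relation to the zeros of the Möbius function. arXiv:2212.05886.
9. N. Gill and M. W. Liebeck. Irredundant bases for finite groups of Lie type. *Pacific J. Math.* 322 (2023).
10. D. Gorenstein, R. Lyons and R. Solomon. *The Classification of the Finite Simple Groups, Number 3*. Amer. Math. Soc., 1998.
11. R. M. Guralnick and P. H. Tiep. First cohomology groups of Chevalley groups in cross characteristic. *Ann. of Math.* 174 (2011).
12. D. Kim, W. Kim and W. Lee. Super-polynomial growth of the generalized persistence diagram. arXiv preprint, December 2024.
13. P. Kleidman and M. Liebeck. *The Subgroup Structure of the Finite Classical Groups*. Cambridge Univ. Press, 1990.
14. L. G. Kovács and G. R. Robinson. Generating finite completely reducible linear groups. *Proc. Amer. Math. Soc.* 112 (1991).
15. V. Landazuri and G. M. Seitz. On the minimal degrees of projective representations of the finite Chevalley groups. *J. Algebra* 32 (1974).
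16. M. J. Larsen and R. Pink. Finite subgroups of algebraic groups. *J. Amer. Math. Soc.* 24 (2011).
17. A. Lucchini. Subgroups of solvable groups with non-zero Möbius function. *J. Group Theory* 10 (2007).
18. A. Lucchini. On the subgroups with non-trivial Möbius number. *J. Group Theory* 13 (2010).
19. A. Mann. Positively finitely generated groups. *Forum Math.* 8 (1996).
20. A. Mann. A probabilistic zeta function for arithmetic groups. *Internat. J. Algebra Comput.* 15 (2005).
21. A. Mann and A. Shalev. Simple groups, maximal subgroups, and probabilistic aspects of profinite groups. *Israel J. Math.* 96 (1996).
22. A. Maróti. On the orders of primitive groups. *J. Algebra* 258 (2002).
23. A. E. Parker and D. I. Stewart. First cohomology groups for finite groups of Lie type in defining characteristic. *Bull. London Math. Soc.* 46 (2014).
24. L. L. Scott. Representations in characteristic p. In *The Santa Cruz Conference on Finite Groups*, Proc. Sympos. Pure Math. 37, 1980.
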